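\documentclass[12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\rt}{\rho^{(2)}}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[Zeta functions and $L^2$-torsion of automorphisms]{Non-commutative zeta functions and $L^2$-torsion of slowly growing automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hughes and L\"uck conjectured that the $L^2$-torsion of an automorphism of subexponential growth vanishes.
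We show that this fails for the fundamental group of a closed aspherical $4$-manifold, and for a logarithmically growing automorphism of a $2$-dimensional group.
By writing the torsion as a product over closed orbits, we also obtain counterexamples induced by maps of zero entropy with finitely many periodic points.
On the other hand we prove the conjecture for torsion-free combable groups, in particular for torsion-free CAT(0) groups, by bounding the torsion in terms of the growth rate.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $Z$ denotes a finite connected CW-complex, $f \colon Z \to Z$ a homotopy equivalence and $\Phi$ the induced automorphism of $G = \pi_1 Z$.
We write $\rt(f)$ for the $L^2$-torsion of the universal covering of the mapping torus of $f$.
If $Z$ is aspherical and its universal covering $\widetilde{Z}$ is of determinant class, then $G$ is called \textit{det-finite}, and $\rt(f)$ is an invariant $\rt(\Phi)$ of $\Phi$.
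Fixing a finite generating set of $G$, we let $\ell_\Phi(n)$ be the largest word length of the image of a generator under $\Phi^n$, and we set $\lambda(\Phi) = \lim \ell_\Phi(n)^{1/n}$.
We say that $\Phi$ has \textit{subexponential growth} if $\lambda(\Phi) = 1$.

If $Z$ is a surface, then by L\"uck and Schick \cite{LS} the number $-6\pi\rt(f)$ is the total volume of the hyperbolic pieces of the mapping torus.
It therefore vanishes unless $\Phi$ grows exponentially, and in \cite{KM} Kojima and McShane bounded it explicitly in terms of the entropy.
In \cite{C} Clay proved an analogous bound for free groups, which gives $\rt(\Phi) = 0$ for their polynomially growing automorphisms.
Answering a question of Andrew, Guerch, Hughes and Kudlinska \cite{AGHK}, Hughes and L\"uck \cite{HL} proved the same vanishing for polynomially growing automorphisms in three further settings: residually finite groups which are hyperbolic relative to virtually polycyclic groups, right-angled Coxeter groups, and right-angled Artin groups when the automorphism is untwisted.
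They proposed the following general statement, in which they also allow groups with torsion.

\begin{conj}[{\cite[Section 1]{HL}}] \label{conj}
If $\Phi$ is an automorphism of subexponential growth of a det-finite group, then $\rt(\Phi) = 0$.
\end{conj}

Torsion of a mapping torus also has a dynamical description.
In \cite{M} Milnor identified its abelian version with the Lefschetz zeta function, and in \cite{HuL} Hutchings and Lee extended this to circle-valued Morse functions.
In \cite{K} Kitayama showed that Reidemeister torsion over a skew field of formal Laurent series is the torsion of the Novikov complex times a product of factors $(1 \pm w)^{\pm 1}$, one for each prime closed orbit $w$.
His proof cuts along a level set and localizes the determinant of $1$ minus the return map at the closed orbits.

We apply this idea to Conjecture \ref{conj}, with the Fuglede--Kadison determinant in place of the Dieudonn\'e determinant.
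Each factor $1 \pm w$ has Fuglede--Kadison determinant $1$, which suggests two possible sources of $L^2$-torsion.
The Laurent series may converge only formally, or a closed orbit may be degenerate and carry a factor of a different shape.
We show that slow growth excludes neither, so that the conjecture is false.
For a square matrix $A$ with eigenvalues $\alpha_i$ we write $\mathcal{M}(A) = \prod_i \max\{1, |\alpha_i|\}$.

\begin{thm}[Theorem \ref{thm_M}] \label{thm_1}
There are det-finite groups $G$ and automorphisms $\Phi$ of each of the following kinds.
\begin{enumerate}
\item[(i)] $G$ is the fundamental group of a closed aspherical $4$-manifold, $\ell_\Phi(n) = O(n)$ and $\rt(\Phi) > 0$.
\item[(ii)] $G$ is the fundamental group of a finite aspherical $2$-complex, $\ell_\Phi(n) = O(\log n)$ and $\rt(\Phi) > 0$.
\item[(iii)] $\Phi$ is induced by a self map of a finite aspherical $2$-complex with zero topological entropy and finitely many periodic points, $\ell_\Phi(n) = O(n)$, and $\rt(\Phi) = \log \mathcal{M}(A)$ for any prescribed $A \in GL_r(\Z)$.
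\end{enumerate}
\end{thm}

The dimensions, and the growth in (ii), are the smallest possible (Remark \ref{rem_sharp}).
Examples (i) and (ii) are elementary: they conceal an exponentially growing automorphism in a distorted subgroup.
Example (iii) shows that the conjecture cannot be repaired by assuming zero entropy.
It can be repaired by a condition on $G$.

\begin{thm}[Theorem \ref{thm_V}(i)] \label{thm_2}
If $G$ is det-finite and combable, then every automorphism $\Phi$ satisfies
\[ |\rt(\Phi)| \leq \sum_k k \, b_k^{(2)}(G) \cdot \log \lambda(\Phi). \]
\end{thm}

Thus the conjecture holds for torsion-free CAT(0), automatic and hyperbolic groups.
This includes all automorphisms of right-angled Artin groups, twisted or not, and needs no residual finiteness.
Theorem \ref{thm_V} also treats groups with polynomial filling functions, and $C^\infty$ maps of zero entropy.
We do not treat groups with torsion, and we do not recover the case of general polycyclic peripheral subgroups in \cite{HL}.

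Several ingredients are borrowed.
Estimates of the torsion by norms of iterates appear in \cite{C} and in the work of Dubois, Friedl and L\"uck \cite{DFL}, and the dependence of $\rt(\Phi)$ on $L^2$-homology alone is discussed in \cite[Section 7.4]{L}.
The complex in (iii) is a variant of the level sets of Bestvina and Brady \cite{BB}.
It uses a covering of a flag complex, as do the groups of Leary \cite{Le}.
That $L^2$-invariants of Artin groups reflect the ordinary homology of the nerve is due to Davis and Leary \cite{DL} and to Okun and Schreve \cite{OS}.
Our degenerate fixed point is modeled on Shub's zero entropy map of degree two on the sphere \cite{S}.

Section \ref{sec_2} collects the facts we need on $L^2$-torsion and fillings.
In Section \ref{sec_3} we derive the product formula over closed orbits and state the results in full.
They are proved in Section \ref{sec_4}.

\section{Preliminaries} \label{sec_2}
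\subsection{$L^2$-torsion}
Our reference for this subsection is \cite{L}.

Let $\Gamma$ be a countable group.
A \textit{Hilbert $\Gamma$-module} is a unitary representation of $\Gamma$ isomorphic to a closed invariant subspace of some $\ell^2(\Gamma)^n$.
For a bounded equivariant operator $S$ between Hilbert $\Gamma$-modules of equal von Neumann dimension, the \textit{Fuglede--Kadison determinant} is $\Delta(S) = \exp \tr \log |S| \in [0, \infty)$, where $\Delta(S) = 0$ if $S$ is not injective.
On injective operators $\Delta$ is multiplicative and is unchanged by induction to a larger group.
For a block triangular operator with injective diagonal blocks it is the product of the determinants of these blocks \cite[Theorem 3.14]{L}.
If $w \in \Gamma$ has infinite order and acts on $\ell^2(\Gamma)$ by right multiplication, then Jensen's formula gives
\begin{equation} \label{eq_J}
\Delta(1 - \alpha w) = \max\{1, |\alpha|\} \qquad (\alpha \in \C).
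\end{equation}

\begin{thm}[\cite{Br}] \label{thm_B}
For a bounded equivariant endomorphism $T$ of a Hilbert $\Gamma$-module $U$ there is a positive measure $\mu$ of total mass $\dim U$ on the spectrum of $T$ such that $\log \Delta(T - z) = \int \log |\zeta - z| \, d\mu(\zeta)$ for all $z \in \C$.
\end{thm}

Let $C_*$ be a finite chain complex of Hilbert $\Gamma$-modules.
Its $L^2$-homology is $H_k^{(2)} = \Ker \partial_k / \overline{\im \partial_{k+1}}$.
Let $\Delta_k$ be the determinant of $\partial_k \colon C_k / \Ker \partial_k \to \overline{\im \partial_k}$.
The complex is of \textit{determinant class} if all $\Delta_k$ are positive.
If it is moreover $L^2$-acyclic, its \textit{$L^2$-torsion} is
\[ \rt(C_*) := - \sum_k (-1)^k \log \Delta_k. \]

\begin{lem}[{\cite[Theorem 3.35(1)]{L}}] \label{lem_S}
If a closed subcomplex $C_*'$ and the quotient $C_* / C_*'$ are $L^2$-acyclic and of determinant class, then so is $C_*$, and $\rt(C_*) = \rt(C_*') + \rt(C_* / C_*')$.
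\end{lem}

Residually finite groups and amenable groups are sofic.
Sofic groups are closed under subgroups, direct products, extensions with amenable quotient \cite{ES2} and amalgamation over amenable subgroups \cite{ES3}.
By \cite{ES1} a sofic group $\Gamma$ satisfies the determinant conjecture.
Hence $\ell^2(\Gamma) \otimes_{\Z[\Gamma]} C_*$ is of determinant class for every finite complex $C_*$ of finitely generated free $\Z[\Gamma]$-modules.
Moreover, if $\Gamma$ is $L^2$-acyclic and has a finite classifying space, then the $L^2$-torsion of its universal covering depends only on $\Gamma$ \cite[Lemma 13.6]{L}.
We denote it by $\rt(\Gamma)$.

\begin{prop}[{\cite[Theorem 3.93]{L}, \cite{LS}}] \label{prop_G}
Suppose that all the groups below are sofic and have finite classifying spaces, and that $\Gamma_0, \Gamma_1, \Gamma_2$ are $L^2$-acyclic.
\begin{enumerate}
\item[(i)] $\rt(\Gamma_1 \times \Lambda) = \chi(\Lambda) \rt(\Gamma_1)$. In particular $\rt(\Z \times \Lambda) = 0$.
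\item[(ii)] $\rt(\Gamma_1 *_{\Gamma_0} \Gamma_2) = \rt(\Gamma_1) + \rt(\Gamma_2) - \rt(\Gamma_0)$.
\item[(iii)] $\rt(\pi_1 N) = - \vol(N) / 6\pi$ for an orientable hyperbolic $3$-manifold $N$ of finite volume.
\end{enumerate}
\end{prop}

\subsection{Combings and fillings}
We write $|\cdot|$ and $d$ for the word length and the left invariant word metric of $G$, and $\|\cdot\|_1$ for the $\ell^1$-norm of a chain.
We assume $G \neq 1$ whenever growth is discussed, so that $\ell_\Phi(n) \geq 1$.

\begin{defn}
The group $G$ is \textit{combable} if there are an integer $\kappa \geq 1$ and maps $\pi_i \colon G \to G$ for $i \geq 0$ such that $\pi_0(g) = 1$, $\pi_i(g) = g$ for $i \geq \kappa(|g| + 1)$, and
\[ d(\pi_i(g), \pi_{i+1}(g)) \leq \kappa, \qquad d(\pi_i(g), \pi_i(g')) \leq \kappa \, d(g, g'). \]
\end{defn}

Hyperbolic, automatic and CAT(0) groups are combable; see \cite{BH} and \cite{E}.

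\begin{defn}
Let $Z$ be aspherical and $k \geq 2$.
We say that $G$ has \textit{polynomial filling in degree $k$} if there are constants $C, D \geq 1$ such that every integral cellular $(k-1)$-cycle $z$ of $\widetilde{Z}$ bounds an integral chain of norm at most $C \|z\|_1^D$.
\end{defn}

\section{The main theorem} \label{sec_3}
\subsection{Determinants of non-commutative zeta functions}
Let $\Gamma$ be the fundamental group of the mapping torus of $f$.
It is generated by $G$ and an element $t$ with $t^{-1} g t = \Phi(g)$ for $g \in G$.

\begin{defn}
A \textit{$\Phi$-module} is a Hilbert $G$-module $U$ with a bounded operator $F$ such that $F(gu) = \Phi(g) F(u)$.
On the induced Hilbert $\Gamma$-module $\Ind U = \bigoplus_{j \in \Z} t^j \otimes U$ we have the $\Gamma$-equivariant operator $T(t^j \otimes u) = t^{j+1} \otimes Fu$.
We set
\[ m(U) := \log \Delta(1 - T), \qquad r(U) := \lim_{n \to \infty} \|F^n\|^{1/n}. \]
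\end{defn}

Over formal Laurent series in $t$ the inverse of $1 - zT$ is $\sum z^n T^n$.
Since $\|T^n\| = \|F^n\|$, this series has radius of convergence $1 / r(U)$.

\begin{lem} \label{lem_m}
We have $0 \leq m(U) \leq \dim U \cdot \log^+ r(U)$.
In particular $1 - T$ is injective.
\end{lem}

\begin{proof}
For $|\omega| = 1$ consider the unitary $t^j \otimes u \mapsto \omega^j t^j \otimes u$.
It commutes with each element of $\Gamma$ up to a scalar, so it normalizes the algebra of equivariant operators.
Conjugation by it preserves the trace, because the trace is a sum of matrix coefficients at vectors of $1 \otimes U$.
It conjugates $T$ to $\omega T$.
Thus, with $\mu$ as in Theorem \ref{thm_B},
\[ m(U) = \log \Delta(1 - \omega T) = \int \log |1 - \omega \zeta| \, d\mu(\zeta). \]
Averaging over $\omega$ gives $m(U) = \int \log^+ |\zeta| \, d\mu(\zeta)$.
The measure $\mu$ has mass $\dim U$ and is supported in $|\zeta| \leq r(U)$.
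\end{proof}

The block triangular formula now gives
\begin{equation} \label{eq_add}
m(U) = m(U') + m(U / U')
\end{equation}
for every closed $F$-invariant submodule $U'$.

\begin{lem} \label{lem_E}
Let $C_*$ be a finite chain complex of $\Phi$-modules, whose differentials commute with $F$.
Then the mapping cone of $1 - T$ on $\Ind C_*$ is $L^2$-acyclic and of determinant class, with torsion $\sum_k (-1)^k m(C_k)$.
If $C_*$ is of determinant class, this sum equals $\sum_k (-1)^k m(H_k^{(2)}(C_*))$.
\end{lem}

\begin{proof}
Filter $C_*$ by degree.
The successive quotients of the mapping cone are the complexes $1 - T \colon \Ind C_k \to \Ind C_k$ in degrees $k+1$ and $k$.
The first assertion follows from Lemmas \ref{lem_S} and \ref{lem_m}.

By \eqref{eq_add},
\[ m(C_k) = m(\overline{\im \partial_{k+1}}) + m(H_k^{(2)}) + m(C_k / \Ker \partial_k). \]
The operator induced by $\partial_k \colon C_k / \Ker \partial_k \to \overline{\im \partial_k}$ intertwines the two operators $1 - T$ and has determinant $\Delta_k > 0$.
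By multiplicativity $m(C_k / \Ker \partial_k) = m(\overline{\im \partial_k})$, and these terms cancel in the alternating sum.
\end{proof}

Choose a lift $\tilde{f}$ of $f$ with $\tilde{f}(gx) = \Phi(g) \tilde{f}(x)$.
For $f$-invariant subcomplexes $Z'' \subset Z'$ of $Z$, let $\widetilde{Z}'' \subset \widetilde{Z}'$ be their preimages in $\widetilde{Z}$.
We write $H_k^{(2)}(Z', Z'')$ for the $L^2$-homology of $\ell^2(G) \otimes_{\Z[G]} C_*(\widetilde{Z}', \widetilde{Z}'')$.
By cellular approximation $\tilde{f}$ makes it a $\Phi$-module.
The $L^2$-chain complex of the mapping torus of a cellular approximation of $f$ is the mapping cone of $1 - T$.
So if $\widetilde{Z}$ is of determinant class, then Lemma \ref{lem_E} gives
\begin{equation} \label{eq_H}
\rt(f) = \sum_k (-1)^k m(H_k^{(2)}(Z)).
\end{equation}
For aspherical $Z$ the right hand side depends only on $\Phi$, and it equals $\rt(\Gamma)$ if $G$ is sofic.

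Next we localize this formula at closed orbits.
For a nonempty finite complex $K$ let $CK = (K \times [0,1]) / (K \times 0)$ be its cone.

\begin{defn}
Let $Z'' \subset Z'$ be $f$-invariant subcomplexes.
We say that $(Z', Z'')$ is a \textit{repelling cone} with \textit{link map} $\varphi \colon K \to K$ if $Z'$ is obtained from $Z''$ by attaching $CK$ along $K \times 1$, and
\[ f(q, s) = (\varphi(q), 2s) \quad \text{for } s \leq \tfrac{1}{2}, \qquad f(q, s) \in Z'' \quad \text{for } s \geq \tfrac{1}{2}. \]
\end{defn}

The apex of a repelling cone is a fixed point, and so it determines a closed orbit in the mapping torus.

\begin{prop} \label{prop_Z}
Suppose that $G$ is sofic.
Let $Z_0 \subset \dots \subset Z_N = Z$ be $f$-invariant subcomplexes such that $H_*^{(2)}(Z_0) = 0$ and each $(Z_i, Z_{i-1})$ is a repelling cone with link map $\varphi_i \colon K_i \to K_i$.
Let $\varphi_{i,k}$ be the induced map on $\widetilde{H}_k(K_i ; \C)$.
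Then
\[ \exp \rt(f) = \prod_{i=1}^N \prod_k \mathcal{M}(\varphi_{i,k})^{(-1)^{k+1}}. \]
\end{prop}

\begin{proof}
Homotope $f$ to a cellular map through maps preserving every $Z_i$.
All the relative chain complexes are of determinant class, since $G$ is sofic.
Applying \eqref{eq_add} to the chain modules, and then Lemma \ref{lem_E} to $Z_0$ and to each pair, we obtain
\[ \rt(f) = \sum_{i=1}^N \sum_k (-1)^{k+1} m(H_{k+1}^{(2)}(Z_i, Z_{i-1})). \]

Let $\tilde{o}$ be a lift of the $i$th apex and write $\tilde{f}(\tilde{o}) = \gamma \tilde{o}$ with $\gamma \in G$.
As $CK_i$ is simply connected, $\widetilde{Z}_i$ is obtained from $\widetilde{Z}_{i-1}$ by attaching one copy of $CK_i$ for each element of $G$.
Hence
\[ H_{k+1}^{(2)}(Z_i, Z_{i-1}) = \ell^2(G) \otimes_\C \widetilde{H}_k(K_i ; \C). \]
The map $\tilde{f}$ sends the inner half of the cone at $\tilde{o}$ to the cone at $\gamma \tilde{o}$ by $(q, s) \mapsto (\varphi_i(q), 2s)$, and it sends the outer half into $\widetilde{Z}_{i-1}$.
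Therefore $F(g \otimes z) = \Phi(g) \gamma \otimes \varphi_{i,k}(z)$.
On $\ell^2(\Gamma) \otimes_\C \widetilde{H}_k(K_i ; \C)$ this means that $T = w \otimes \varphi_{i,k}$, where $w = t\gamma$ is the element corresponding to the closed orbit.
It has infinite order.
Putting $\varphi_{i,k}$ in triangular form and using \eqref{eq_J}, we get $\Delta(1 - T) = \mathcal{M}(\varphi_{i,k})$.
\end{proof}

\subsection{Torsion and growth}
We can now state both halves of the answer to Conjecture \ref{conj}.
We write $h(f)$ for the topological entropy of $f$.

\begin{thm}[Main theorem] \label{thm_M}
For each of the following conditions there is a finite aspherical complex $Z$ with sofic fundamental group, and a homotopy equivalence $f \colon Z \to Z$, which satisfy it.
\begin{enumerate}
\item[(i)] $Z$ is a closed $4$-manifold, $\ell_\Phi(n) = O(n)$ and $\rt(\Phi) > 0$.
\item[(ii)] $\dim Z = 2$, $\ell_\Phi(n) = O(\log n)$ and $\rt(\Phi) > 0$.
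\item[(iii)] $\dim Z = 2$, $h(f) = 0$, $f$ has finitely many periodic points, $\ell_\Phi(n) = O(n)$, and $\rt(\Phi) = \log \mathcal{M}(A)$ for a prescribed $A \in GL_r(\Z)$.
\end{enumerate}
\end{thm}

\begin{thm} \label{thm_V}
Suppose that $\widetilde{Z}$ is of determinant class, and set $b_k = \dim H_k^{(2)}(Z)$.
\begin{enumerate}
\item[(i)] If $Z$ is aspherical and $G$ is combable, then
\[ |\rt(\Phi)| \leq \sum_k k \, b_k \cdot \log \lambda(\Phi). \]
\item[(ii)] Suppose that $Z$ is aspherical, that $b_k = 0$ for $k > k_0$, and that $G$ has polynomial filling in each degree $k$ with $2 \leq k \leq k_0$.
Then $|\rt(\Phi)| \leq C \log \lambda(\Phi)$ for a constant $C$ independent of $\Phi$.
\item[(iii)] If $Z$ is a closed $C^\infty$ manifold and $f$ is $C^\infty$, then
\[ |\rt(f)| \leq \sum_k b_k \cdot h(f). \]
\end{enumerate}
\end{thm}

\begin{rem} \label{rem_sharp}
For $k_0 = 1$ the filling hypothesis in Theorem \ref{thm_V}(ii) is empty.
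This case contains free groups and, by geometrization and \cite[Theorem 4.1]{L}, closed aspherical manifolds of dimension at most $3$.
So the dimensions in Theorem \ref{thm_M} cannot be lowered.

Nor can $O(\log n)$ be replaced by $o(\log n)$.
In that case the tuples of images of the generators under $\Phi, \Phi^2, \dots, \Phi^n$ take only $n^{o(1)}$ values, so $\Phi$ has finite order.
Then $r(H_k^{(2)}(Z)) \leq 1$, and $\rt(\Phi) = 0$ by \eqref{eq_H} and Lemma \ref{lem_m}.
\end{rem}

\section{Proof} \label{sec_4}

We first give the two elementary examples.
Then we construct the map of Theorem \ref{thm_M}(iii) from the return map to a level set of a circle-valued function, and compute its torsion by Proposition \ref{prop_Z}.
The last subsection proves Theorem \ref{thm_V}.

\subsection{Distorted subgroups}

\begin{proof}[Proof of Theorem \ref{thm_M}(i) and (ii)]
Let $N$ be an orientable hyperbolic $3$-manifold of finite volume which fibers over the circle, with fiber group $H$ and monodromy $\Psi \in \operatorname{Aut}(H)$.
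Let $\Lambda$ be a finitely generated free group or a closed orientable surface group, let $\epsilon \colon \Lambda \to \Z$ be a homomorphism, and let $s \in \Lambda$ satisfy $\epsilon(s) = 1$.
Form $G = H \rtimes \Lambda$, where $x a x^{-1} = \Psi^{\epsilon(x)}(a)$ for $a \in H$ and $x \in \Lambda$.
Since $\Psi$ commutes with the action of $\Lambda$, the formula $\Phi(ax) = \Psi(a) x$ defines an automorphism of $G$.
We have
\begin{equation} \label{eq_lin}
\Phi^n(a) = s^n a s^{-n}, \qquad \Phi^n(x) = x,
\end{equation}
and so $\ell_\Phi(n) = O(n)$.

In $\Gamma$ the subgroup $\langle H, t \rangle$ is $\pi_1 N$, and $t$ commutes with $\Lambda$.
The elements $x t^{\epsilon(x)}$ for $x \in \Lambda$ form a copy of $\Lambda$ which is a complement to $\langle H, t \rangle$ and commutes with it.
Hence $\Gamma \cong \pi_1 N \times \Lambda$.
This group is sofic, hence so is $G$, and Proposition \ref{prop_G} gives
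\begin{equation} \label{eq_prod}
\rt(\Gamma) = - \chi(\Lambda) \vol(N) / 6\pi.
\end{equation}

For (i) take $N$ closed, and take for $\Lambda$ the fundamental group of a closed surface of genus $2$.
Let $Z$ be the pullback of $N \to S^1$ by a smooth map from this surface to $S^1$ inducing $\epsilon$.
It is a closed aspherical $4$-manifold with fundamental group $G$, and $\rt(\Phi) = \vol(N) / 3\pi$.

For (ii) let $N$ be the complement of the figure-eight knot and let $\Lambda$ be free of rank $2$.
Then $G$ is free-by-free and has a finite $2$-dimensional classifying space.
So do
\[ B = \langle s, c \mid c s c^{-1} = s^2 \rangle \qquad \text{and} \qquad G' = G *_{\langle s \rangle} B. \]
The group $G'$ is sofic.
Since $\Phi(s) = s$, we may extend $\Phi$ by the identity of $B$ to an automorphism $\Phi'$ of $G'$.
The relation $s^{2k} = c s^k c^{-1}$ shows that $s^n$ has length $O(\log n)$ in $B$.
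By \eqref{eq_lin} we get $\ell_{\Phi'}(n) = O(\log n)$.
The mapping torus group of $\Phi'$ is the amalgam of $\Gamma$ and $B \times \langle t \rangle$ over $\langle s, t \rangle \cong \Z^2$.
Proposition \ref{prop_G} and \eqref{eq_prod} give $\rt(\Phi') = \vol(N) / 6\pi$.
\end{proof}

\subsection{An aspherical complex and a return map}
Fix $A \in GL_r(\Z)$.
Let $K$ be a wedge of $r$ circles, and let $\varphi \colon K \to K$ be a cellular homotopy equivalence inducing $A$ on $H_1(K ; \Z)$.
It exists because $\operatorname{Aut}(\pi_1 K) \to GL_r(\Z)$ is surjective.
Choose a finite simplicial $2$-complex $L$ homotopy equivalent to the mapping torus of $\varphi$.
After barycentric subdivision $L$ is flag, that is, pairwise adjacent vertices span a simplex.

Let $V$ be the vertex set of $L$, and regard simplices as nonempty subsets of $V$.
By radial projection we realize $L$ as the union of faces of a cube:
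\[ L = \{ y \in [0,1]^V ~;~ \textstyle\max_v y_v = 1 \text{ and } \{ v ~;~ y_v > 0 \} \text{ is a simplex} \}. \]
The indicator function of a simplex $\sigma$ is a point $1_\sigma \in L$.

Put $\T = \R / \Z$.
Let $\theta \colon L \to \T$ be a piecewise linear map corresponding to the projection of the mapping torus, and let
\[ \bar{L} = \{ (y, s) \in L \times \R ~;~ s \equiv \theta(y) \}, \qquad \tau(y, s) = (y, s+1) \]
be the associated covering and deck transformation.
Up to homotopy $\bar{L}$ is the bi-infinite mapping telescope of $\varphi$.
So, after changing the sign of $\theta$ if necessary, there is a homotopy equivalence $j \colon K \to \bar{L}$ with
\begin{equation} \label{eq_j}
\tau \circ j \simeq j \circ \varphi.
\end{equation}

\begin{defn}
Let
\[ W = \{ (y, x) \in L \times \T^V ~;~ x_v = 0 \text{ whenever } y_v < 1 \}, \]
and identify $L$ with $L \times 0 \subset W$.
Let $X$ be the union of $W$ and the mapping cylinder of $\theta$ along $L$.
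\end{defn}

\begin{lem} \label{lem_p1}
The space $X$ is aspherical and $\pi_1 X$ is sofic.
\end{lem}

\begin{proof}
The function $(y, x) \mapsto \theta(y)$ extends over the mapping cylinder by its projection to $\T$.
Consider the associated infinite cyclic covering of $X$.
It is the union of the mapping cylinder of $\bar{L} \to \R$ and the space $\bar{W}$ built from the simplicial complex $\bar{L}$ as $W$ is built from $L$.
Collapsing the line $\R$, we see that it is homotopy equivalent to $\bar{W} \cup C\bar{L}$.

Let $Q = \{ (y, x) \in [0,1] \times \T ~;~ x = 0 \text{ or } y = 1 \}$, with base point $(0, 0)$.
In the product of copies of $Q$ indexed by the vertices of $\bar{L}$, let $Q^\sigma$ consist of the points whose coordinates outside $\sigma$ are the base point.
Then $\bar{W} \cup C\bar{L}$ is the complex $\bigcup_\sigma Q^\sigma$, where $\sigma$ runs over the simplices of $\bar{L}$.
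Indeed the points with $\max y_v = 1$ form $\bar{W}$ and the others form the open cone.
The pointed homotopy equivalence $Q \to \T$, applied in each coordinate, gives a homotopy equivalence $\bigcup_\sigma Q^\sigma \to \bigcup_\sigma \T^\sigma$.

A covering of a flag complex is flag.
So $\bigcup_\sigma \T^\sigma$ is the Salvetti complex of the right-angled Artin group of $\bar{L}$.
It is the increasing union of the Salvetti complexes of finite full subcomplexes, which are aspherical by \cite{CD}.
Thus $X$ is aspherical.
Right-angled Artin groups are residually finite, and $\pi_1 X$ is an extension of one with quotient $\Z$, so it is sofic.
\end{proof}

We now use a different circle-valued function $\eta \colon X \to \T$.
On $W$ we set
\[ \eta(y, x) = \theta(y) + \sum_v x_v, \]
and on the mapping cylinder $\eta$ is the projection to $\T$.
Let $\widehat{X}$ be the associated infinite cyclic covering.
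It is the union of
\[ \widehat{W} = \{ (y, x, s) \in W \times \R ~;~ s \equiv \eta(y, x) \} \]
and the mapping cylinder of $\bar{L} \to \R$, where $\bar{L}$ is the subspace $x = 0$ of $\widehat{W}$.
We again write $\tau$ for $s \mapsto s + 1$.
The level set $\Sigma = W \cap \eta^{-1}(0)$ is a compact polyhedron, which we identify with the subspace $s = 0$ of $\widehat{W}$.

Choose positive numbers $a_v$ for $v \in V$ which are linearly independent over $\Q$.
For $y \in L$ and $u \in [0,1]$ define $p_u(y) \in L$ and, if $u > 0$, $c_u(y) \in \R^V$ by
\[ p_u(y)_v = \min \{ (1+u) y_v, 1 \}, \qquad c_u(y)_v = \frac{a_v \max \{ (1+u) y_v - 1, 0 \}}{\sum_{v'} a_{v'} \max \{ (1+u) y_{v'} - 1, 0 \}}. \]
The coordinates of $c_u(y)$ are nonnegative and add up to $1$, and $c_u(y)_v = 0$ unless $p_u(y)_v = 1$.
Let $\delta_u(y) \in \R$ be the continuous lift of $\theta(p_u(y)) - \theta(y)$ with $\delta_0 = 0$.

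\begin{lem} \label{lem_p2}
Let $P_0$ be the identity of $\widehat{W}$, and for $0 < u \leq 1$ let
\[ P_u(y, x, s) = \bigl( p_u(y), \ x - (\delta_u(y) + us) c_u(y), \ (1-u) s \bigr). \]
Then $P_u$ is a homotopy of self maps of $\widehat{W}$, and $P_1 \colon \widehat{W} \to \Sigma$ is a homotopy inverse of the inclusion.
\end{lem}

\begin{proof}
If $p_u(y)_v < 1$, then $x_v = 0$ and $c_u(y)_v = 0$.
So the first two components form a point of $W$.
The value of $\eta$ there is $\eta(y, x) - us \equiv (1-u) s$.
Continuity at $u = 0$ holds because $c_u$ is bounded and $\delta_u(y) + us \to 0$ locally uniformly.
Finally $P_u(\Sigma) \subset \Sigma$ for all $u$, and $P_1(\widehat{W}) \subset \Sigma$.
\end{proof}

It follows that the \textit{return map} $f_\Sigma = P_1 \circ \tau \colon \Sigma \to \Sigma$ is a homotopy equivalence.
For every $n$ we have
\begin{equation} \label{eq_ret}
P_1 \circ \tau^n (y, x) = \bigl( p_1(y), \ x - (\delta_1(y) + n) c_1(y) \bigr) \qquad ((y, x) \in \Sigma).
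\end{equation}

For a simplex $\sigma$ of $L$ let $D_\sigma = \{ y \in L ~;~ y_v = 1 \text{ for all } v \in \sigma \}$, and let $\partial D_\sigma$ be the subset where some further coordinate equals $1$.
Put
\[ E_\sigma = \{ (y, x) \in \Sigma ~;~ y \in D_\sigma \text{ and } x_v = 0 \text{ for all } v \notin \sigma \}. \]
Solving $\eta = 0$ for one coordinate of $x$ gives $E_\sigma \cong D_\sigma \times \T^{|\sigma| - 1}$.
These sets cover $\Sigma$, and $\dim D_\sigma \leq 3 - |\sigma|$, so $\dim \Sigma = 2$.
We triangulate $\Sigma$ so that all $E_\sigma$ and their subsets $\partial D_\sigma \times \T^{|\sigma| - 1}$ are subcomplexes.

Let $\iota \colon K \to \Sigma$ be a cellular map homotopic to $P_1 \circ j$.
By Lemma \ref{lem_p2} and \eqref{eq_j},
\[ f_\Sigma \circ \iota \simeq P_1 \circ \tau \circ j \simeq P_1 \circ j \circ \varphi \simeq \iota \circ \varphi. \]
Choose a homotopy $J \colon K \times [0,1] \to \Sigma$ from $\iota \circ \varphi$ to $f_\Sigma \circ \iota$.

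\begin{defn}
Let $Z = \Sigma \cup_\iota CK$.
We define $f \colon Z \to Z$ to be $f_\Sigma$ on $\Sigma$, and on the cone we set
\[ f(q, s) = (\varphi(q), 2s) \quad \text{for } s \leq \tfrac{1}{2}, \qquad f(q, s) = J(q, 2s - 1) \quad \text{for } s \geq \tfrac{1}{2}. \]
\end{defn}

\begin{lem} \label{lem_p3}
The space $Z$ is a finite aspherical $2$-complex, $G = \pi_1 Z$ is sofic, and $f$ is a homotopy equivalence.
\end{lem}

\begin{proof}
Collapsing the line $\R$ shows that $\widehat{X}$ is homotopy equivalent to the mapping cone of $\bar{L} \subset \widehat{W}$.
The maps $j \colon K \to \bar{L}$ and $\Sigma \subset \widehat{W}$ are homotopy equivalences, and $\iota$ is homotopic to $j$ in $\widehat{W}$.
Hence $Z \simeq \widehat{X}$, and the first two assertions follow from Lemma \ref{lem_p1}.
The map $f$ is the map of mapping cones induced by the homotopy equivalences $\varphi$ and $f_\Sigma$ and the homotopy $J$, so it is a homotopy equivalence.
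\end{proof}

\begin{lem} \label{lem_p4}
The map $f$ has zero entropy and finitely many periodic points, and $\ell_\Phi(n) = O(n)$.
\end{lem}

\begin{proof}
Let $\Omega$ be the union of the apex of $CK$ and the tori $\Omega_\sigma = \{ (y, x) \in \Sigma ~;~ y = 1_\sigma \}$.
Every point other than the apex is mapped into $\Sigma$ by some iterate of $f$.
Under iteration of $p_1$ every positive coordinate of $y$ reaches $1$.
Thus $Z$ is the increasing union of the sets $f^{-n}(\Omega)$.
Consequently $\Omega$ contains every periodic point and has full measure for every invariant probability measure.

Since $p_u(1_\sigma) = 1_\sigma$ for all $u$, we have $\delta_1(1_\sigma) = 0$.
By \eqref{eq_ret} the map $f$ acts on $\Omega_\sigma$ as the translation by $-c_1(1_\sigma)$.
So $h(f|_\Omega) = 0$, and $h(f) = 0$ by the variational principle.
If $|\sigma| \geq 2$, then the nonzero coordinates $a_v / \sum_{v' \in \sigma} a_{v'}$ of $c_1(1_\sigma)$ are irrational, and $\Omega_\sigma$ contains no periodic point.
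If $|\sigma| = 1$, then $\Omega_\sigma$ is a point.
Hence $f$ has exactly $|V| + 1$ periodic points.

Take as base point the unique point of $\Sigma$ with $y = 1_{\{v\}}$, for some vertex $v$.
The homotopy $P_1 \circ \tau \circ P_u \circ \tau^n$ of self maps of $\Sigma$ does not change its $y$-coordinate, and so fixes it.
By induction $f_\Sigma^n \simeq P_1 \circ \tau^n$ relative to the base point.
The functions $p_1$, $\delta_1$ and $c_1$ are Lipschitz.
So by \eqref{eq_ret} the map $P_1 \circ \tau^n$ sends a fixed piecewise linear loop to a loop of length $O(n)$ in the compact polyhedron $\Sigma$.
Its class has word length $O(n)$ in $\pi_1 \Sigma$.
As $K$ is connected, $\pi_1 \Sigma \to G$ is surjective, and therefore $\ell_\Phi(n) = O(n)$.
\end{proof}

\subsection{The product over closed orbits}

Let $Y_i$ be the subcomplex of all $(y, x) \in \Sigma$ such that at least $i$ coordinates of $y$ equal $1$.
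Then $\Sigma = Y_1 \supset Y_2 \supset Y_3 \supset Y_4 = \emptyset$, and each $Y_i$ is $f$-invariant.
Moreover $Y_i$ is obtained from $Y_{i+1}$ by attaching the spaces $E_\sigma$ with $|\sigma| = i$ along $\partial D_\sigma \times \T^{i-1}$.

\begin{lem} \label{lem_p5}
We have $H_*^{(2)}(Y_2) = 0$.
\end{lem}

\begin{proof}
The projection $x \colon \widehat{W} \to \T^V$ vanishes on $\bar{L}$.
So $x \circ \iota$ is null-homotopic, and $x|_\Sigma$ extends to $Z$.
It embeds $\Omega_\sigma$ as a translate of a subtorus of $\T^V$.
Since $D_\sigma$ is star-shaped about $1_\sigma$, it follows that $\pi_1 E_\sigma = \pi_1 \Omega_\sigma \cong \Z^{|\sigma| - 1}$ injects into $G$.

Hence $H_*^{(2)}(Y_i, Y_{i+1})$ is a sum of modules induced from the $L^2$-homology of the universal coverings of the pairs $(D_\sigma, \partial D_\sigma) \times \T^{i-1}$.
For $i \geq 2$ these vanish by the K\"unneth formula, because the circle is $L^2$-acyclic.
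The weakly exact homology sequence \cite[Theorem 1.21]{L} of $(Y_2, Y_3)$ now gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_M}(iii)]
By Lemmas \ref{lem_p3} and \ref{lem_p4} only the torsion remains to be computed.
We build $Z$ from $Y_2$ by attaching the spaces $E_{\{v\}}$ one at a time, and finally $CK$.

The coordinate $y$ identifies $E_{\{v\}}$ with $D_{\{v\}}$.
This is the cone on the nonempty complex $\partial D_{\{v\}}$, where $(q, s)$ corresponds to $1_{\{v\}} + s(q - 1_{\{v\}})$.
If $s \leq \frac{1}{2}$, then $c_1(y)$ is supported at $v$ and $p_1$ doubles $s$, so $f(q, s) = (q, 2s)$.
If $s \geq \frac{1}{2}$, then $p_1(y)$ has two coordinates equal to $1$, so $f(q, s) \in Y_2$.
Thus each $E_{\{v\}}$ gives a repelling cone whose link map is the identity.
By construction $(Z, \Sigma)$ is a repelling cone with link map $\varphi$.

By Lemma \ref{lem_p5} we may apply Proposition \ref{prop_Z}.
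The factors of the first $|V|$ closed orbits equal $1$.
The reduced homology of $K$ is concentrated in degree $1$, so the last closed orbit contributes $\mathcal{M}(A)$.
Therefore $\rt(\Phi) = \log \mathcal{M}(A)$.
\end{proof}

\subsection{Convergence of the series}
We return to a general $Z$ and $f$, and fix a lift $\tilde{e}$ of each cell $e$.
By \eqref{eq_H} and Lemma \ref{lem_m},
\begin{equation} \label{eq_r}
|\rt(f)| \leq \sum_k b_k \log^+ r_k, \qquad r_k := r(H_k^{(2)}(Z)).
\end{equation}
To estimate $r_k$ we choose a separate chain map for each iterate.

\begin{lem} \label{lem_p6}
For each $n$ let $F_n$ be a $\Phi^n$-equivariant chain map of $C_*(\widetilde{Z} ; \R)$ which is equivariantly chain homotopic to the one induced by $\tilde{f}^n$.
Then
\[ r_k \leq \limsup_{n \to \infty} \Bigl( \sum_{\dim e = k} \| F_n(\tilde{e}) \|_1 \Bigr)^{1/n}. \]
\end{lem}

\begin{proof}
A $\Phi^n$-equivariant map is the composite of the isometry which applies $\Phi^n$ to the coefficients and the multiplication by a matrix over $\R[G]$.
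So it extends to $L^2$-chains, with operator norm at most the sum of the $\ell^1$-norms of the entries.
This applies to the chain homotopy as well.
Hence $F_n$ induces $F^n$ on $H_k^{(2)}(Z)$, and the bound follows.
\end{proof}

If $Z$ is aspherical, then every $\Phi^n$-equivariant chain map which preserves the augmentation satisfies the hypothesis of Lemma \ref{lem_p6}.
Below we abbreviate $\ell_\Phi(n)$ to $\ell$, and all implied constants are independent of $n$.

\begin{proof}[Proof of Theorem \ref{thm_V}]
(i) We use coning along a combing, as in \cite[Chapter 10]{E}.
Let $B_k = \Z[G^{k+1}]$ be the homogeneous bar resolution.
The \textit{mesh} of a chain is the largest diameter of one of its simplices, and its \textit{radius} is the largest word length of one of its vertices.

Let $z \in B_k$ be a reduced cycle with mesh at most $D$ and radius at most an integer $R$, and put $N = \kappa(R+1)$.
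Let $\Pi_i$ be the prism operator from $\pi_i$ to $\pi_{i+1}$.
Then $\sum_{i < N} \Pi_i z$ has boundary $z - \pi_0 z$.
The reduced cycle $\pi_0 z$ is a multiple of $(1, \dots, 1)$, and it bounds its cone with vertex $1$.
Adding the two chains, we find that $z$ bounds a chain with
\begin{equation} \label{eq_cone}
\text{norm} \leq ((k+1) N + 1) \|z\|_1, \qquad \text{mesh} \leq \kappa(D+1), \qquad \text{radius} \leq \kappa N.
\end{equation}

We construct a $\Phi^n$-equivariant chain map $F_n' \colon C_*(\widetilde{Z}) \to B_*$ such that, for each $k$-cell $e$, the chain $F_n'(\tilde{e})$ has norm $O(\ell^k)$, mesh $O(1)$ and radius $O(\ell)$.
For $k = 0$ put $F_n'(\tilde{e}) = (1)$.
For a $(k+1)$-cell write $\partial \tilde{e} = \sum_i n_i g_i \tilde{e}_i$.
Then $\sum_i n_i \Phi^n(g_i) F_n'(\tilde{e}_i)$ is a reduced cycle of norm $O(\ell^k)$, mesh $O(1)$ and radius $O(\ell)$, because $|\Phi^n(g_i)| \leq |g_i| \ell$.
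We let $F_n'(\tilde{e})$ be its filling from \eqref{eq_cone}.

Fix an equivariant augmentation preserving chain map $\beta \colon B_* \to C_*(\widetilde{Z})$.
In each degree there are finitely many orbits of simplices of bounded diameter.
So $F_n = \beta \circ F_n'$ satisfies $\|F_n(\tilde{e})\|_1 = O(\ell^k)$ for $k$-cells $e$.
Lemma \ref{lem_p6} gives $r_k \leq \lambda(\Phi)^k$, and (i) follows from \eqref{eq_r}.

(ii) Let $F_n$ send the chosen lifts of all vertices to one fixed vertex.
For a $1$-cell $e$ the chain $F_n(\partial \tilde{e})$ bounds an edge path of length $O(\ell)$, which we take as $F_n(\tilde{e})$.
For a $k$-cell with $2 \leq k \leq k_0$ we fill $F_n(\partial \tilde{e})$ by the filling inequality in degree $k$, whose exponent we call $D_k$.
In higher degrees we fill arbitrarily.
Then $\|F_n(\tilde{e})\|_1 = O(\ell^{D_2 \cdots D_k})$ for $k \leq k_0$, where an empty product is $1$.
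So $r_k \leq \lambda(\Phi)^{D_2 \cdots D_k}$ for $k \leq k_0$, and the other terms of \eqref{eq_r} vanish.

(iii) Give $Z$ a Riemannian metric and a smooth triangulation with ordered vertices.
A smooth partition of unity subordinate to the open stars determines a Whitney form $\omega_\sigma$ for each simplex $\sigma$ of $\widetilde{Z}$.
The formula $I(\xi) = \sum_\sigma (\int_\xi \omega_\sigma) \sigma$ defines an equivariant chain map from real smooth singular chains to simplicial chains, which is left inverse to the inclusion \cite[Chapter IV, \S 27]{W}.
The inclusion is an equivariant chain homotopy equivalence, so $F_n = I \circ \tilde{f}^n$ satisfies the hypothesis of Lemma \ref{lem_p6}.

The function $\sum_\sigma |\omega_\sigma|$ is $G$-invariant and continuous, hence bounded.
Thus for a $k$-simplex $e$ the norm $\|F_n(\tilde{e})\|_1$ is at most a constant times the $k$-volume of $f^n \circ e$, counted with multiplicity.
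By Yomdin's theorem \cite{Y} the exponential growth rate of this volume is at most $h(f)$.
Hence $r_k \leq \exp h(f)$, and (iii) follows from \eqref{eq_r}.
\end{proof}

\end{document}
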